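\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\arm}{\mathrm{arm}}
\newcommand{\leg}{\mathrm{leg}}

\begin{document}
\title[Hook-length Norms without Jack Polynomials]
{Hook-length Norms of Vector-valued Polynomials without Jack Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Each standard module of the rational Cherednik algebra of the symmetric group
contains a symmetric and an antisymmetric polynomial of least degree, unique up
to scalars. Dunkl showed that their norms are products of Pochhammer symbols in
the hook-lengths. We give a short proof that makes no use of Jack polynomials.
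The Dunkl operators are applied directly, one variable at a time, and a two-term
recurrence yields the linear factors of the product one by one, with no
denominators and no cancellation.
\end{abstract}
\maketitle

\section{Introduction}

The Dunkl operators of the symmetric group $\cS_N$ define a bilinear form on
polynomials, for which $\prod_{i<j}(x_i-x_j)$ has squared norm
$N!\prod_{i=2}^{N}(1+i\kappa)_{i-1}$; here $(t)_n:=t(t+1)\cdots(t+n-1)$. Dunkl
\cite{D} extended this formula to polynomials with values in any irreducible
$\cS_N$-module, with hook-lengths taking the place of the integers $i$. In this
paper we prove his theorem by a direct calculation.

Let $\kappa$ be an indeterminate and $\mathbb{F}:=\mathbb{Q}(\kappa)$. Write
$[a,b]:=\{a,a+1,\ldots,b\}$, let $\cS_{[a,b]}\subset\cS_N$ be the group of
permutations of this set, and put $\cS_m:=\cS_{[1,m]}$. Fix a partition $\tau$ of
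$N$ with $L$ nonzero parts and conjugate $\tau'$. For the node $(i,j)$ in row $i$
and column $j$ of its diagram put
\[
\arm(i,j):=\tau_i-j,\qquad \leg(i,j):=\tau_j'-i,\qquad
h(i,j):=\tau_i-j+\tau_j'-i+1 .
\]
Let $V_\tau$ be the corresponding irreducible $\mathbb{F}\cS_N$-module, with an
invariant symmetric form $\langle\cdot,\cdot\rangle_0$ defined over $\mathbb{Q}$.
The group acts on both factors of
$M(\tau):=\mathbb{F}[x_1,\ldots,x_N]\otimes V_\tau$. Up to scalars this space
contains one symmetric polynomial $f_\tau^s$ and one antisymmetric polynomial
$f_\tau^a$ of least degree. Dunkl's theorem evaluates the contravariant form
(Section 3) on them:
\begin{align*}
\langle f_\tau^s,f_\tau^s\rangle&=\frac{N!}{\prod_i\tau_i!}\,
\langle u,u\rangle_0\prod_{(i,j)\in\tau}\bigl(1-\kappa h(i,j)\bigr)_{\leg(i,j)},\\
\langle f_\tau^a,f_\tau^a\rangle&=\frac{N!}{\prod_j\tau_j'!}\,
\langle u',u'\rangle_0\prod_{(i,j)\in\tau}\bigl(1+\kappa h(i,j)\bigr)_{\arm(i,j)},
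\end{align*}
where $u,u'\in V_\tau$ are any nonzero coefficients of $f_\tau^s,f_\tau^a$
respectively.

The proof in \cite{D} has four stages. It constructs Griffeth's vector-valued
nonsymmetric Jack polynomials \cite{G}, finds their norms, finds the effect of
symmetrization on the norms, and reduces the resulting rational function to the
hook product by an induction with telescoping products. Dunkl and Griffeth
\cite[Thm.~3.1]{DG} follow this plan for the groups $G(r,1,N)$. Dunkl and Luque
recast the theory in terms of Yang--Baxter graphs \cite{DL1} and obtain an
analogue for Macdonald polynomials \cite[\S6.5]{DL2}. All proofs known to us for
general $\tau$ pass through the norms of such a basis. They thereby also give
norms of polynomials of higher degree, which we do not consider.

None of the four stages is needed here. We use only the definition of the standard
module and three classical facts about $\cS_N$. The main step is Proposition
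\ref{main}, which evaluates a power of one Dunkl operator on a partially symmetric
polynomial of least degree; we have not found it in the literature. Applying Dunkl
operators directly to alternating polynomials is the method of Dunkl and Hanlon
\cite{DH} in the scalar case. The degree bound in Lemma \ref{supp} is, for $m=N$,
the column-strictness argument of \cite[\S5]{D}. Writing the commutator of $\cD_m$
and $x_m$ in terms of a symmetrizer is familiar from the theory of
Calogero--Moser spaces \cite{EG}.

Section 2 states the facts about $\cS_N$ and draws two consequences. Section 3
contains three identities for Dunkl operators. The recurrence is proved in Section
4, and the norm formulae follow in Section 5.

\section{Representations of $\cS_N$}

A \emph{reversed standard tableau} $T$ is a filling of the diagram of $\tau$ by
$1,\ldots,N$ which decreases along rows and down columns. If $m$ occupies the node
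$(i,j)$ put $c(m,T):=j-i$. The Jucys--Murphy elements are
$\omega_m:=\sum_{b>m}(m,b)$. We use the following standard results.

\begin{enumerate}
\item (Young's rule \cite[\S2.11]{S}.) If $V_\tau$ has a nonzero vector fixed by
$\cS_{\mu_1}\times\cS_{\mu_2}\times\cdots$, where $\mu$ is a partition of $N$,
then $\mu_1+\cdots+\mu_q\le\tau_1+\cdots+\tau_q$ for all $q$. For $\mu=\tau$ the
fixed vectors form a line.

\item (Pieri's rule \cite[I.5, I.7]{Md}.) If the restriction of $V_\lambda$ to a
subgroup $\cS_a\times\cS_b$, $a+b=|\lambda|$, contains
$(\text{trivial})\otimes V_\mu$, then $\mu\subset\lambda$ and $\lambda/\mu$ has at
most one node in each column.

\item (Young's basis \cite{M,OV}.) $V_\tau$ has a basis $\{v_T\}$, indexed by the
reversed standard tableaux, with $\omega_mv_T=c(m,T)v_T$. Under $\cS_{[m,N]}$ the
vector $v_T$ generates the irreducible module whose shape is filled by
$m,\ldots,N$ in $T$.
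\end{enumerate}

\begin{definition}
Let $n_q:=\tau_1+\cdots+\tau_q$ and $R_l:=[n_{l-1}+1,n_l]$. For $m\in R_l$ put
$\delta_m:=l-1$, so that $\delta=(0^{\tau_1},1^{\tau_2},\ldots)$, and let
$d_m:=\delta_1+\cdots+\delta_m$. Let $W:=\cS_{R_1}\times\cdots\times\cS_{R_L}$ be
the stabilizer of $\delta$, and let $u$ span the $W$-fixed line in $V_\tau$.
\end{definition}

By the \emph{monomials} of $F\in M(\tau)$ we mean those $x^\alpha$ whose
coefficient, a vector in $V_\tau$, is nonzero.

\begin{lemma}\label{supp}
Suppose $x^\alpha$ is a monomial of an $\cS_m$-invariant polynomial. Then for each
$q$ at most $n_q$ of the exponents $\alpha_1,\ldots,\alpha_m$ are less than $q$.
Consequently $x^\alpha$ has degree at least $d_m$. If the degree equals $d_m$ then
$(\alpha_1,\ldots,\alpha_m)$ is a rearrangement of $(\delta_1,\ldots,\delta_m)$
and $\alpha_b=0$ for $b>m$.
\end{lemma}

\begin{proof}
The coefficient of $x^\alpha$ is fixed by the stabilizer of $\alpha$ in $\cS_m$.
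By Young's rule any $q$ orbits of this group contain at most $n_q$ points in all,
which is the first claim. It implies that the $i$th smallest of
$\alpha_1,\ldots,\alpha_m$ is at least $\delta_i$, and the rest follows.
\end{proof}

\begin{lemma}\label{cont}
For $1\le l\le L$ and any polynomial $P\in\mathbb{F}[t]$,
\[
\prod_{m\in R_l}P(\omega_m)\,u=\prod_{j=1}^{\tau_l}P(j-\tau_j'+l-1)\,u .
\]
\end{lemma}

\begin{proof}
Suppose $v_T$ occurs in $u$. Write $R_l=[a,b]$, and let $\lambda,\mu$ be the
shapes filled by $[a,N]$ and $[b+1,N]$ in $T$. The isotypic projections for
$(\cS_{[a,N]},\lambda)$ and $(\cS_{[b+1,N]},\mu)$ commute with $\cS_{[a,b]}$, so
their product sends $u$ to a nonzero $\cS_{[a,b]}$-fixed vector. By Pieri's rule
the elements of $R_l$ lie in distinct columns of $T$.

Hence the first $j$ columns contain at most $\min(j,\tau_l)$ elements of $R_l$.
The sum of these bounds over $l$ is the number of nodes in those columns, so each
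bound is attained. Thus column $j$ contains one element from each of
$R_1,\ldots,R_{\tau_j'}$, in this order from the bottom. The element of $R_l$ is
at the node $(\tau_j'-l+1,j)$, so the stated identity holds for each such $v_T$,
and hence for $u$.
\end{proof}

\section{Dunkl operators}

For a scalar polynomial $p$ and $v\in V_\tau$ the Dunkl operators are given by
\begin{equation}\label{def}
\cD_i(pv):=\frac{\partial p}{\partial x_i}\,v
+\kappa\sum_{j\ne i}\frac{p-(i,j)p}{x_i-x_j}\,(i,j)v .
\end{equation}
They lower the degree by one, commute with each other, and satisfy
$w\cD_i=\cD_{w(i)}w$ for $w\in\cS_N$. With these operators $M(\tau)$ is the
standard module of the rational Cherednik algebra. Its \emph{contravariant form}
is the $\cS_N$-invariant symmetric bilinear form which extends
$\langle\cdot,\cdot\rangle_0$ and satisfies
$\langle x_iF,G\rangle=\langle F,\cD_iG\rangle$ (see \cite{DO,EG}).

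In this section and the next we fix $m\in[1,N]$ and abbreviate
\[
\cD:=\cD_m,\qquad \omega:=\omega_m,\qquad
\Sigma:=1+\sum_{j<m}(j,m),\qquad
\theta F:=\frac{F-F|_{x_m=0}}{x_m}.
\]
The operators $\cD,\omega,\theta,x_m$ commute with $\cS_{m-1}$. The operator
$\Sigma$ is a sum over coset representatives, so it maps $\cS_{m-1}$-invariants to
$\cS_m$-invariants. By Lemma \ref{supp},
\begin{equation}\label{van}
\Sigma F=0\quad\text{if $F$ is $\cS_{m-1}$-invariant and $\deg F<d_m$.}
\end{equation}

\begin{lemma}\label{ids}
Let $F\in M(\tau)$.
\begin{enumerate}
\item[(a)] If $F$ is $\cS_{m-1}$-invariant and $\deg F<d_m$, then
\[
\cD x_mF=x_m\cD F+(1-\kappa+\kappa\omega)F .
\]
\item[(b)] If $F$ does not involve $x_m$, then
\[
\cD F=-\kappa\sum_{c\ge0}\theta^{c+1}(\Sigma+\omega)\,x_m^cF .
\]
\item[(c)] If $b\ne m$ and $F$ does not involve $x_b$, then
$\cD_b\theta F=\theta\cD_bF$.
\end{enumerate}
\end{lemma}

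\begin{proof}
(a) From \eqref{def},
$\cD x_m-x_m\cD=1+\kappa\sum_{j\ne m}(j,m)=1-\kappa+\kappa(\Sigma+\omega)$.
Now use \eqref{van}.

(b) Take $j\ne m$ and $F=x_j^apv$, with $p$ free of $x_j$ and $x_m$. The $j$th
term of $\cD F$ in \eqref{def} is
\[
-\kappa\sum_{c=0}^{a-1}x_j^cx_m^{a-1-c}p\,(j,m)v
=-\kappa\sum_{c\ge0}\theta^{c+1}(j,m)(x_m^cF).
\]
Sum over $j$. The summand $1$ of $\Sigma$ contributes $\theta^{c+1}x_m^cF=0$.

(c) The derivative and the terms of $\cD_b$ with $j\ne m$ commute with $\theta$.
For the term $j=m$ it suffices to note that $\theta$ sends
$(x_m^a-x_b^a)/(x_m-x_b)$ to $(x_m^{a-1}-x_b^{a-1})/(x_m-x_b)$ when $a\ge1$.
\end{proof}

\section{Partially symmetric polynomials}

We first show that when the bound $n_q$ of Lemma \ref{supp} is already reached by
the first $m-1$ variables, $\cD$ cannot change their exponents below $q$.

\begin{definition}
Let $A$ be a multiset of $n_q$ integers from $[0,q-1]$. A polynomial has
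\emph{type $(q,A)$} if it is $\cS_{m-1}$-invariant and, in each of its monomials
$x^\alpha$, those of $\alpha_1,\ldots,\alpha_{m-1}$ which are less than $q$ form
the multiset $A$.
\end{definition}

\begin{lemma}\label{frozen}
If $F$ has type $(q,A)$ and $\deg F\le d_m$, then $\cD F$ has type $(q,A)$.
\end{lemma}

\begin{proof}
The operators $x_m,\theta,\omega$ preserve the type. By Lemma \ref{ids}(a) and
induction on the degree we may therefore assume that $F$ does not involve $x_m$.
By Lemma \ref{ids}(b) it remains to consider $\theta^{c+1}\Sigma x_m^cF$. If $c<q$
then each monomial of the $\cS_m$-invariant $\Sigma x_m^cF$ has $n_q+1$ of its
first $m$ exponents less than $q$, so this polynomial is zero by Lemma \ref{supp}.
If $c\ge q$ then those of the first $m$ exponents which are less than $q$ form
$A$. The monomials not killed by $\theta^{c+1}$ have $\alpha_m>c\ge q$, so the
result has type $(q,A)$.
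\end{proof}

For $1\le l\le L$ let
\[
P_l(t):=\prod_{i=1}^{l-1}\bigl(l-i-\kappa(\tau_i+l-i-t)\bigr).
\]

\begin{proposition}\label{main}
Suppose $m\in R_l$ and $g$ is $\cS_m$-invariant and homogeneous of degree $d_m$.
Let $g_p$ denote the coefficient of $x_m^p$ in $g$. Then
\[
\cD_m^{\,l-1}g=P_l(\omega_m)\,g_{l-1}.
\]
\end{proposition}

\begin{proof}
By Lemma \ref{supp}, $g$ involves only $x_1,\ldots,x_m$, and its exponents are
rearrangements of $(\delta_1,\ldots,\delta_m)$. In particular
$\theta^{l-1}g=g_{l-1}$. So it suffices to prove, for $1\le i<l$ and $k:=l-i$, the
recurrence
\begin{equation}\label{rec}
\cD^k\theta^{i-1}g=\bigl(k-\kappa(\tau_i+k-\omega)\bigr)\,\cD^{k-1}\theta^ig .
\end{equation}
Write $\theta^{i-1}g=x_mG+H$ with $G:=\theta^ig$ and $H:=g_{i-1}$. Both $G$ and
$H$ are $\cS_{m-1}$-invariant, and
\[
\deg G=d_m-i=d_{m-1}+k-1,\qquad \deg H=d_m-i+1=d_{m-1}+k .
\]

\emph{The term $x_mG$.} For $b>m$ the polynomial $\cD_bg$ is $\cS_m$-invariant of
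degree less than $d_m$, so it is zero. By Lemma \ref{ids}(c), $\cD_bG=0$. Hence
for all $r\ge0$
\[
\cD\,\omega\,\cD^rG=\sum_{b>m}(m,b)\,\cD^r\cD_bG=0 .
\]
Also $\cD^kG=0$, since it is $\cS_{m-1}$-invariant of degree less than $d_{m-1}$.
Applying Lemma \ref{ids}(a) $k$ times we obtain
\begin{equation}\label{first}
\cD^kx_mG=\sum_{r=0}^{k-1}\cD^{k-1-r}(1-\kappa+\kappa\omega)\cD^rG
=(k-k\kappa+\kappa\omega)\,\cD^{k-1}G .
\end{equation}

\emph{The term $H$.} Since $H$ involves only $x_1,\ldots,x_{m-1}$, the polynomial
$\omega x_m^cH$ is free of $x_m$ and is killed by $\theta$. So Lemma \ref{ids}(b)
reads
\[
\cD H=-\kappa\sum_{c\ge0}\theta^{c+1}\Sigma x_m^cH .
\]
There are three cases.

If $c<i-1$ then $\Sigma x_m^cH=0$ by \eqref{van}.

If $c=i-1$ then, for $j\le m$, $(j,m)(x_m^cH)$ is the part of $g$ in which $x_j$
has exponent $i-1$ (read $(m,m)=1$). Each monomial of $g$ has exactly $\tau_i$
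such indices $j$. Thus $\Sigma x_m^cH=\tau_ig$, and the contribution to $\cD H$ is
$-\kappa\tau_iG$.

If $c>i-1$ we claim that the contribution is killed by $\cD^{k-1}$. The exponents
in $\Sigma x_m^cH$ are rearrangements of $\delta_1,\ldots,\delta_m$ with one entry
$i-1$ changed to $c$. Therefore $\theta^{c+1}\Sigma x_m^cH$ is a sum over
$c<q\le l-1$ of terms $x_m^{q-c-1}F_q$, where $F_q$ is the coefficient of $x_m^q$
in $\Sigma x_m^cH$. Such a term has type $(q,A)$, where $A$ consists of
$\delta_1,\ldots,\delta_{n_q}$ with one entry $i-1$ changed to $c$. By Lemma
\ref{frozen} its image under $\cD^{k-1}$ has the same type, so in each monomial of
the image only $\tau_i-1$ of the first $m-1$ exponents equal $i-1$. But the image
is $\cS_{m-1}$-invariant of degree $d_{m-1}$, so Lemma \ref{supp} requires
$\tau_i$ of them. Hence the image is zero.

We conclude that $\cD^kH=-\kappa\tau_i\cD^{k-1}G$. Adding this to \eqref{first}
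gives \eqref{rec}.
\end{proof}

\section{Symmetric and Antisymmetric Polynomials}

Define
\begin{equation}\label{fs}
f_\tau^s:=\sum_{w\in\cS_N/W}w(x^\delta u).
\end{equation}
By Lemma \ref{supp} with $m=N$, there is no nonzero symmetric polynomial of degree
less than $d_N$, and one of degree $d_N$ is determined by its coefficient of
$x^\delta$. That coefficient is $W$-fixed, hence a multiple of $u$. So up to
scalars $f_\tau^s$ is the only symmetric polynomial of least degree. Its nonzero
coefficients $wu$ all have the same norm.

\begin{theorem}\label{sym}
For every partition $\tau$ of $N$,
\[
\langle f_\tau^s,f_\tau^s\rangle=\frac{N!}{\prod_i\tau_i!}\,
\langle u,u\rangle_0\prod_{(i,j)\in\tau}\bigl(1-\kappa h(i,j)\bigr)_{\leg(i,j)}.
\]
\end{theorem}

\begin{proof}
Put $\cD^\delta:=\cD_1^{\delta_1}\cdots\cD_N^{\delta_N}$. By \eqref{fs} and the
invariance of the form,
\[
\langle f_\tau^s,f_\tau^s\rangle
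=\frac{N!}{\#W}\langle x^\delta u,f_\tau^s\rangle
=\frac{N!}{\prod_i\tau_i!}\langle u,\cD^\delta f_\tau^s\rangle_0 .
\]
Let $f_m$ be the coefficient of $x_{m+1}^{\delta_{m+1}}\cdots x_N^{\delta_N}$ in
$f_\tau^s$, so that $f_N=f_\tau^s$ and $f_0=u$. It is $\cS_m$-invariant and
homogeneous of degree $d_m$, and Proposition \ref{main} gives
$\cD_m^{\delta_m}f_m=P_l(\omega_m)f_{m-1}$ for $m\in R_l$. Since $\omega_m$
commutes with $\cD_1,\ldots,\cD_{m-1}$, we can use this for $m=N,N-1,\ldots,1$ in
turn. Together with Lemma \ref{cont} this yields
\[
\cD^\delta f_\tau^s=\prod_{l=1}^L\prod_{m\in R_l}P_l(\omega_m)\,u
=\prod_{l=1}^L\prod_{j=1}^{\tau_l}\prod_{i=1}^{l-1}
\bigl(l-i-\kappa h(i,j)\bigr)\,u ,
\]
because $\tau_i+l-i-(j-\tau_j'+l-1)=h(i,j)$. For a fixed node $(i,j)$ the index
$l$ runs from $i+1$ to $\tau_j'$, and the corresponding factors multiply to
$(1-\kappa h(i,j))_{\leg(i,j)}$.
\end{proof}

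\begin{theorem}\label{anti}
Up to scalars $M(\tau)$ has exactly one antisymmetric polynomial $f_\tau^a$ of
least degree. If $u'$ is any of its nonzero coefficients, then
\[
\langle f_\tau^a,f_\tau^a\rangle=\frac{N!}{\prod_j\tau_j'!}\,
\langle u',u'\rangle_0\prod_{(i,j)\in\tau}\bigl(1+\kappa h(i,j)\bigr)_{\arm(i,j)}.
\]
\end{theorem}

\begin{proof}
Twisting the action on $V_\tau$ by the sign character turns $V_\tau$ into
$V_{\tau'}$ and antisymmetric polynomials into symmetric ones. If $\kappa$ is
replaced by $-\kappa$ at the same time, then the operators \eqref{def} and the
contravariant form are unchanged. Now apply Theorem \ref{sym} to $\tau'$;
transposition preserves hook-lengths and exchanges arms with legs.
\end{proof}

For example, let $\tau=(3,2,1)$, so that $\delta=(0,0,0,1,1,2)$. The operator
$\cD_6^2$ contributes $P_3(0)=(2-5\kappa)(1-3\kappa)$, and $\cD_4\cD_5$
contributes $P_2(-1)P_2(1)=(1-5\kappa)(1-3\kappa)$. Hence
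\[
\langle f_\tau^s,f_\tau^s\rangle
=60\,\langle u,u\rangle_0\,(1-5\kappa)_2\,(1-3\kappa)^2 .
\]

\begin{remark}
In \cite{D} the two polynomials are normalized so that the monomial with weakly
decreasing exponents has coefficient $v_{T^s}$, respectively $v_{T^a}$. Here $T^s$
and $T^a$ are obtained by entering $N,\ldots,1$ by rows, respectively by columns.
In that normalization $\langle u,u\rangle_0=\langle v_{T^s},v_{T^s}\rangle_0$ and
$\langle u',u'\rangle_0=\langle v_{T^a},v_{T^a}\rangle_0$. The January 2010
preprint of \cite{D} prints the two multinomial coefficients interchanged. The
case $\tau=(N)$, $f_\tau^s=1$, confirms the placement given above.
\end{remark}

\end{document}
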